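\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\HH}{{\cal H}}
\newcommand{\LL}{{\cal L}({\cal H})}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ran}{\operatorname{ran}}

\title{Resolvent bounds and eigenmode expansions\\
for semigroups after a small perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that any semigroup generator with compact resolvent on a Hilbert
space has a bounded perturbation of norm at most $\eps$ whose resolvent is
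${\cal O}(\eps^{-6})$ on a whole prescribed vertical line. The constant
depends only on an a priori bound for the semigroup. The perturbation can
also be chosen so that the semigroup is an unconditionally convergent sum
of eigenmodes, up to a remainder with any prescribed exponential decay.
\end{abstract}

\section{Introduction}\label{int}

Throughout, $A$ generates a strongly continuous semigroup $S_A(t)$ on a
complex Hilbert space $\HH$, and $R_A(z)=(z-A)^{-1}$. In the notation of
Helffer and Sj\"ostrand \cite{HS}, $A$ has the property $P(M,\omega_0)$ if
$$\|S_A(t)\|\le Me^{\omega_0t},\qquad t\ge0 .$$
In that case (see \cite{EN}),
\begin{equation}\label{int.1}
\|R_A(z)\|\le \frac{M}{\Re z-\omega_0}\quad\hbox{for }\Re z>\omega_0,
\end{equation}
and for every bounded operator $E$,
\begin{equation}\label{int.2}
A+E\ \hbox{ has the property }\ P(M,\omega_0+M\|E\|).
\end{equation}

Two known results lead from the resolvent back to the semigroup. The first
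is due to Gearhart \cite{Ge} for contractions and to Pr\"uss \cite{Pr} in
general. The second is \cite[Lemma 1.2 and Proposition 2.1]{HS}.

\begin{theo}\label{known}~\\
(a) For $t>0$, the spectrum of $S_A(t)$ avoids the circle
$|\zeta|=e^{\omega t}$ if and only if $R_A(z)$ exists and is uniformly
bounded on the line $\Re z=\omega$.\\
(b) If $P(M,\beta)$ holds with $\beta>0$ and $\|R_A(z)\|\le K$ for
$\Re z\ge0$, then
$$\|S_A(t)\|\le M(1+2M+4M\beta K)\,e^{-t/(2K)} .$$
\end{theo}

In the situation of (a) the semigroup has an \emph{exponential dichotomy}
at the rate $\omega$. Such a line is also the hypothesis of the theorem on
return to equilibrium \cite[Theorem 1.6]{HS}, which splits $S_A(t)$ into
the modes to the right of the line and a remainder
${\cal O}(e^{\omega t})$. Later work has refined the passage from the
resolvent bound to the semigroup bound \cite{We,HS2,HSV,RV}.

The hypothesis itself can fail for a whole interval of $\omega$, even when
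$A$ has compact resolvent. The real parts of the eigenvalues may be dense
in that interval. The resolvent may also be unbounded on lines far from
the spectrum, as in the examples of Zabczyk \cite{Za}, Renardy \cite{Re1}
and Lebeau \cite{Le}. A small perturbation easily clears a bounded segment
of a line. It is much less clear that one perturbation can do so at all
frequencies with a uniform bound.

{\bf We prove that it always can: when the resolvent is compact, the
hypothesis holds on any given line after an arbitrarily small bounded
perturbation, with a constant that is polynomial in the size of the
perturbation and independent of the operator.}

\begin{theo}\label{main1}~\\
Let $A$ have compact resolvent and the property $P(M,\omega_0)$. Let
$\omega<\omega_0$ and $0<\eps\le1$. There is $E\in\LL$ with
$\|E\|\le\eps$ such that
\begin{equation}\label{int.3}
\sup_{\Re z=\omega}\|(z-A-E)^{-1}\|\le C\eps^{-6},
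\end{equation}
where $C$ depends only on $M$ and $\omega_0-\omega$. In particular
$S_{A+E}$ has an exponential dichotomy at the rate $\omega$.
\end{theo}

We assume no sectoriality, no Schatten class condition and no bound on the
number of eigenvalues. There may be infinitely many eigenvalues to the
right of the line. The next result shows that their contribution can be
resolved into individual modes. We write $\pi_\lambda$ for the Riesz
projection of an eigenvalue $\lambda$. All series of operators converge
strongly and unconditionally.

\begin{theo}\label{main2}~\\
Under the same assumptions, there is $E\in\LL$ with $\|E\|\le\eps$ such
that $B=A+E$ has the following properties.\\
(a) We have $\|R_B(z)\|\le C\eps^{-11}$ on the line $\Re z=\omega$ and on
the half-lines $\{\Re z\ge\omega,\ \Im z=2m\}$, $m\in\Z$. Let $\Pi_m$ be
the Riesz projection of the eigenvalues with $\Re\lambda>\omega$ and
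$2m<\Im\lambda<2m+2$. For every bounded sequence $(a_m)$,
\begin{equation}\label{int.4}
\Big\|\sum_m a_m\Pi_m\Big\|\le C\eps^{-11}\sup_m|a_m|,
\end{equation}
and $\Pi=\sum_m\Pi_m$ satisfies
$\|S_B(t)(1-\Pi)\|\le C\eps^{-22}e^{\omega t}$.\\
(b) The eigenvalues with $\Re\lambda>\omega$ are semisimple, and
\begin{equation}\label{int.5}
\Big\|\sum_{\Re\lambda>\omega}a_\lambda\pi_\lambda\Big\|
\le K\sup_\lambda|a_\lambda| .
\end{equation}
Consequently
\begin{equation}\label{int.6}
\Big\|S_B(t)-\sum_{\Re\lambda>\omega}e^{t\lambda}\pi_\lambda\Big\|
\le C\eps^{-22}e^{\omega t},\qquad t\ge0 .
\end{equation}
Here $C$ depends only on $M$ and $\omega_0-\omega$, and $K$ depends only on
these two numbers and on $\eps$.
\end{theo}

An iteration, carried out in the appendix, treats all rates with a single
perturbation.

\begin{theo}\label{main3}~\\
Let $A$ be a generator with compact resolvent and let $\eps>0$. There is
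$E\in\LL$ with $\|E\|\le\eps$ such that the eigenvalues of $B=A+E$ are
semisimple, its eigenvectors span a dense subspace, and for every
$\omega\in\R$ the estimate \eqref{int.5} holds with some $K=K_\omega$ and
$$S_B(t)=\sum_{\Re\lambda>\omega}e^{t\lambda}\pi_\lambda
+{\cal O}_\omega(e^{\omega t})\quad\hbox{in operator norm.}$$
\end{theo}

The closest earlier result that we know is due to Renardy \cite{Re2}: for
a generic bounded perturbation of a Hilbert space generator, the spectrum
determines the growth bound. It needs no compactness, but it concerns only
the outer edge of the spectrum and gives no gaps inside it. For bounded
operators, approximation by operators with prescribed spectrum is
described by Apostol and Morrel \cite{AM}, see also \cite{He}, without
uniform resolvent bounds. The classical results on unconditional
expansions for non-self-adjoint operators rely on gaps or counting
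conditions for the eigenvalues of a normal part, see \cite{Sh}.

Small perturbations, often random, have been used to regularize
eigenvalues and eigenvectors by Davies \cite{Da}, Hager and Sj\"ostrand
\cite{HaSj}, and Banks, Kulkarni, Mukherjee and Srivastava \cite{BKMS}.
The estimates there depend on the dimension or on the number of states.
For matrices of bounded norm, independence of the dimension is the
question raised in \cite{DHS}, see also \cite[Section 5]{BKMS}. That case
enters below as a step (Lemma \ref{bounded}), and we do not put it forward
as the contribution of this note. Its constants depend on the norm of the
matrix, whereas a generator has unbounded frequencies and may have
spectrum arbitrarily far to the left.

We choose the perturbation by a variational principle. In finite dimension
and for $\omega=0$, we maximize $\sum_j(\Re\lambda_j+2)_+^2$ over a family
of perturbations that has one free matrix for each unit window of
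frequencies. Testing maximality against perturbations of rank one, and
using Jensen's formula, gives a weak $L^1$ bound for the matrix elements
of the resolvent in each window. The interaction between windows turns out
to be sublinear, so the bound is uniform. The idea of controlling
invariant subspaces through $L^p$ bounds, $p<1$, for a regularized
resolvent comes from Haagerup and Schultz \cite{HaSc}, who use a free
random perturbation in a II$_1$ factor.

\section{Consequences in the abstract framework}\label{abs}

\subsection{Groups}

\begin{cor}\label{groups}~\\
Let $A$ have compact resolvent and generate a group with
$\|S_A(t)\|\le Me^{\beta|t|}$, $\beta\ge0$. For every $\eps>0$ there is
$E$ with $\|E\|\le\eps$ such that $\HH$ has a Riesz basis of eigenvectors
of $A+E$, with constants depending only on $\eps,M,\beta$.
\end{cor}

\begin{proof}
We may assume $\eps\le1/M$. Apply Theorem \ref{main2} with
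$\omega=-\beta-2$. By \eqref{int.2} for $-A$,
$$\|1-\Pi\|\le\|S_B(-t)\|\,\|S_B(t)(1-\Pi)\|={\cal O}(e^{-t}),$$
so $\Pi=1$. The operators $\sum\pm\pi_\lambda$ are therefore involutions of
norm at most $K$. Averaging over the signs gives
$K^{-2}\|x\|^2\le\sum\|\pi_\lambda x\|^2\le K^2\|x\|^2$. Now take an
orthonormal basis in each eigenspace.
\end{proof}

\subsection{The spectrum of a generic semigroup}

\begin{cor}\label{generic}~\\
Let $A$ be a generator with compact resolvent and let $t>0$. For $E$ in a
residual subset of $\LL$, the set $\sigma(S_{A+E}(t))$ is totally
disconnected and
$$\sigma(S_{A+E}(t))\setminus\{0\}
=\overline{e^{t\sigma(A+E)}}\setminus\{0\}.$$
\end{cor}

\begin{proof}
For $\rho>0$, let ${\cal D}_\rho$ be the set of $E$ such that the part of
$\sigma(S_{A+E}(t))$ in $|\zeta|>\rho$ is finite and contained in
$e^{t\sigma(A+E)}$. This set is dense. Indeed, given $E_0$, apply Theorem
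\ref{main2} to $A+E_0$ with $e^{\omega t}<\rho$. Then add
$\sum(\lambda'-\lambda)\pi_\lambda$, where $\lambda'$ is a point nearest
to $\lambda$ in the lattice $N^{-1}(\Z+2\pi it^{-1}\Z)$. By \eqref{int.5}
this is small for large $N$. The numbers $e^{t\lambda'}$ take finitely many
values, and on $\ker\Pi$ the spectral radius of the semigroup at time $t$
is at most $e^{\omega t}$.

The map $E\mapsto S_{A+E}(t)$ is norm continuous. The spectrum of a bounded
operator is upper semicontinuous, and the eigenvalues of $A+E$ persist
under small perturbations. Hence each of the following conditions on $E$
is open.
\begin{itemize}
\item For a given $n$: $\sigma(S_{A+E}(t))$ is covered by finitely many
disjoint open sets of diameter $<1/n$.
\item For a given open disc $D$ with rational center and radius and
$0\notin\overline D$: either $e^{t\sigma(A+E)}$ meets $D$, or
$\sigma(S_{A+E}(t))$ avoids the closed concentric disc of half the radius.
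\end{itemize}
Each condition holds on ${\cal D}_\rho$ for small $\rho$. By Baire's
theorem they all hold on a residual set. Since
$e^{t\sigma(A+E)}\subset\sigma(S_{A+E}(t))$ in all cases, the corollary
follows.
\end{proof}

\section{Examples and limitations}\label{ex}

\subsection{Accretive operators}

Let $P$ be maximally accretive with compact resolvent, and let $h,\mu>0$.
Theorem \ref{main1} for $A=-P/h$ gives an operator $W$ with
$$\|W\|\le\eps h,\qquad
\|(P+W-z)^{-1}\|\le\frac{C_\mu}{\eps^6h}\quad\hbox{for }\Re z=\mu h,$$
where $C_\mu$ depends on $\mu$ alone. The expansion in Theorem \ref{main2}
is uniform in the same way.

This covers the complex harmonic oscillator and the complex Airy operator
on the half-line, both discussed in \cite{HS}. It also covers the
Kramers--Fokker--Planck operator when $\partial^\alpha V={\cal O}(1)$ for
$|\alpha|\ge2$ and $|\nabla V|\to\infty$, so that the resolvent is compact
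\cite{HN}. The constants do not depend on the potential, the friction or
the dimension, and $V$ need not be a Morse function.

On the whole line, $D_x^2+ix$ has compact resolvent and empty spectrum. By
Theorem \ref{main3}, it has arbitrarily small bounded perturbations with a
complete system of eigenvectors.

\subsection{Damped waves}

On a compact Riemannian manifold, the generator of
$\partial_t^2u-\Delta u+a(x)\partial_tu=0$ on $H^1\times L^2$, with
$a\in L^\infty$, is a bounded perturbation of a skew-adjoint operator with
compact resolvent. In dimension two its eigenvalues already need not
determine the rate of decay \cite{Le}. Corollary \ref{groups} shows that,
in any dimension and for any geodesic flow, it is within $\eps$ of an
operator with a Riesz basis of eigenvectors.

\subsection{What is not asserted}

The operator $E$ comes from a compactness argument. It is not a change of
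the coefficients of a differential operator, and in general it cannot be
compact. For instance, let $Ae_k=(ik+1/k)e_k$ on an orthonormal basis
$(e_k)_{k\ge1}$. Then $(ik-A-E)e_k\to0$ for every compact $E$.

The compactness of the resolvent cannot simply be dropped. If $A$ generates
the right shift on $L^2(\R_+)$ and $\omega<0$, then $\omega-A-E$ is
injective with a one-dimensional cokernel whenever $\|E\|<|\omega|$.

The example $A=0$, $\omega=0$ shows that the exponent in \eqref{int.3} is
at least $1$. We do not know the best exponent. For $K$ in \eqref{int.5}
the proof gives only a bound of the form $\exp(C\eps^{-N})$.

\section{Proofs of Theorems \ref{main1} and \ref{main2}}\label{pr}

\subsection{Conventions and two lemmas}

Replacing $A$ by $A-\omega$, we assume that $\omega=0$ and that
$P(M,\beta)$ holds with $\beta>0$. Replacing $\eps$ by $\eps/M$, we assume
that $\eps\le1/M$. The constants $C$, $c>0$ and ${\cal O}(1)$ depend only
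on $M$ and $\beta$. Put
$$b=\beta+3,\qquad z_k=b+1+ik\quad(k\in\Z),\qquad z^\sharp=b+i\Im z .$$
We call $T$ \emph{admissible} if $T=A+E$ with $\|E\|\le1/M$. By
\eqref{int.1} and \eqref{int.2}, such a $T$ has the property
$P(M,\beta+1)$, and
\begin{equation}\label{pr.1}
\sigma(T)\subset\{\Re z\le b-2\},\qquad
\|R_T(z)\|\le M\quad\hbox{for }\Re z\ge b-1 .
\end{equation}

\begin{lemma}\label{square}
Let $T$ be admissible and let $(X_k)$ be a bounded sequence in $\LL$. Then
$\sum_kR_T(z_k)X_kR_T(z_k)$ converges strongly and unconditionally, and its
norm is at most $4M^2\sup_k\|X_k\|$.
\end{lemma}

\begin{proof}
We have $R_T(z_k)x=\int_0^{2\pi}e^{-ikt}f(t)\,dt$, where
$$f(t)=\sum_{j\ge0}e^{-(b+1)(t+2\pi j)}S_T(t+2\pi j)x,\qquad
\|f(t)\|\le\frac{Me^{-3t}}{1-e^{-6\pi}}\|x\| .$$
Parseval's identity gives $\sum_k\|R_T(z_k)x\|^2\le4M^2\|x\|^2$. The same
holds for the adjoints. By Cauchy--Schwarz, for finite $J\subset\Z$,
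$$\Big\|\sum_{k\in J}R_T(z_k)X_kR_T(z_k)x\Big\|\le
2M\sup_k\|X_k\|\Big(\sum_{k\in J}\|R_T(z_k)x\|^2\Big)^{1/2}.\qedhere$$
\end{proof}

The off-diagonal entries of a triangular matrix may be very large. The
next lemma shows that this does not matter for admissible matrices.

\begin{lemma}\label{tri}
Let $\dim\HH<\infty$. Let $T$ be admissible and upper triangular with
respect to an orthogonal decomposition, with diagonal blocks
$T_1,\dots,T_p$, $p\le5$. If $0\le\Re z\le b$ and $\|R_{T_j}(z)\|\le K_j$
with $K_j\ge1$, then $\|R_T(z)\|\le CK_1\cdots K_p$.
\end{lemma}

\begin{proof}
The operator $N=1-(z^\sharp-z)R_T(z^\sharp)$ is triangular and $\|N\|\le C$.
Its diagonal blocks have the inverses $1+(z^\sharp-z)R_{T_j}(z)$, of norm
at most $CK_j$. Hence $\|N^{-1}\|\le CK_1\cdots K_p$. Finally
$R_T(z)=N^{-1}R_T(z^\sharp)$.
\end{proof}

\subsection{The extremal perturbation}

By a \emph{block} of a matrix $B$ we mean its compression $B'$ to
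$L=L_2\ominus L_1$, where $L_1\subset L_2$ are invariant subspaces of $B$.
Then $\sigma(B')\subset\sigma(B)$, and for $z\notin\sigma(B)$ the operator
$R_{B'}(z)$ is the compression of $R_B(z)$ to $L$. The following
proposition is the main step. Its constant is independent of $\dim\HH$ and
of $\|A\|$.

\begin{prop}\label{key}~\\
Let $\dim\HH<\infty$. There is $B$ with $\|B-A\|\le\eps$ such that every
block $B'$ of $B$ satisfies
\begin{equation}\label{pr.2}
\|R_{B'}(z)\|\le\frac{C}{\eps\eta^2}
\end{equation}
whenever $\Re z\ge-1$, $0<\eta\le1$ and $\dist(z,\sigma(B'))\ge\eta$.
\end{prop}

\begin{proof}
Let $\Sigma=\{-2\le\Re z\le b\}$. Integrals over $\Sigma$ are taken with
respect to area, and $|\Omega|$ is the area of a set $\Omega$. We write
$x\otimes y$ for the operator $v\mapsto\langle v,y\rangle x$.

\medskip\noindent\emph{Step 1: the functional.}
For admissible $T$, put
$$F(T)=\pi\sum_j(\Re\lambda_j(T)+2)_+^2,$$
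where the eigenvalues are counted with algebraic multiplicity. For real
$p,q$,
$$\frac12\int_\R\log\frac{p^2+s^2}{q^2+s^2}\,ds=\pi(|p|-|q|),$$
and the integrand has constant sign. So for $\Re\lambda\le b-2$,
$$\int_\Sigma\log\Big|\frac{z-\lambda}{z^\sharp-\lambda}\Big|
=\pi(\Re\lambda+2)_+^2-\frac\pi2(b+2)^2,$$
and the integral of the absolute value is at most $\pi(b+2)^2$. Hence, for
admissible $T$ and $B$,
\begin{equation}\label{pr.3}
F(T)-F(B)=\int_\Sigma\log\Big|\frac{d(z)}{d(z^\sharp)}\Big|,\qquad
d(z)=\frac{\det(z-T)}{\det(z-B)} .
\end{equation}
The function $F$ is continuous. If $T_\tau$ is admissible and depends
affinely on $\tau$ in a disc of $\C$, then $\log|\det(z-T_\tau)|$ is
subharmonic in $\tau$ and $\log|\det(z^\sharp-T_\tau)|$ is harmonic. By
Fubini's theorem $F(T_\tau)$ is subharmonic.

Put $R_k=R_A(z_k)$, so that $\|R_k\|\le M/4$. Put $\delta=\eps/(12M^2)$ and
$$E(X)=\sum_{k\in\Z}R_kX_kR_k .$$
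By Lemma \ref{square}, $\|E(X)\|\le\eps$ when $\sup_k\|X_k\|\le3\delta$.
In finite dimension $\|R_k\|$ decays like $1/|k|$, so $E$ is continuous on
the compact product of balls $\{X;\ \|X_k\|\le\delta\hbox{ for all }k\}$.
Choose $X$ in this product so that $F(A+E(X))$ is maximal, and set
$$E=E(X),\qquad B=A+E .$$

Let $u_{x,y}(z)=\langle R_B(z)x,y\rangle$ and
\begin{equation}\label{pr.4}
\Lambda=\sup_{k\in\Z}\ \sup_{\|x\|,\|y\|\le1}\
\int_\Sigma\log\Big(1+\frac{\delta|u_{x,y}(z)|}{|z_k-z|^2}\Big).
\end{equation}
This number is finite. Indeed, $|z_k-z|\ge1$ on $\Sigma$, the norm
$\|R_B(z)\|$ is bounded outside a compact set, and $\log(1+\|R_B(z)\|)$ is
locally integrable. We shall prove that $\Lambda\le C$.

\medskip\noindent\emph{Step 2: localization in one window.}
Fix $k$ and write
$$G(z)=R_kR_B(z)R_k,\quad Q=R_B(z_k),\quad U=1-R_kE,\quad V=1-ER_k .$$
The operators $U,V$ and their inverses have norm at most $2$, and
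$R_k=UQ=QV$. With $w=z_k-z$, the resolvent identity gives
$R_B(z)=Q+wQ^2+w^2QR_B(z)Q$. Thus
\begin{equation}\label{pr.5}
G(z)=U\big(w^{-2}R_B(z)-w^{-2}Q-w^{-1}Q^2\big)V .
\end{equation}
For $z\in\Sigma$, the number $w^\sharp=z_k-z^\sharp$ satisfies
$|w^\sharp|\ge1$ and $|w-w^\sharp|\le C$. Hence
$|w^{-1}-(w^\sharp)^{-1}|\le C|w|^{-2}$. Since $\|R_B(z^\sharp)\|\le M$,
\begin{equation}\label{pr.6}
G(z)-G(z^\sharp)=w^{-2}UR_B(z)V+{\cal O}(|w|^{-2}),\qquad z\in\Sigma .
\end{equation}

\medskip\noindent\emph{Step 3: perturbations of rank two.}
Let $Y$ have rank $r\le2$ and $\|X_k+Y\|\le3\delta$, so that
$\|Y\|\le4\delta$. Then $B+R_kYR_k$ is admissible. We claim that
\begin{equation}\label{pr.7}
F(B+R_kYR_k)-F(B)\le C(1+\Lambda).
\end{equation}
Write $Y=JDJ'^*$, with isometries $J,J':\C^r\to\HH$ and $\|D\|\le4\delta$.
Put $g(z)=J'^*G(z)J$. In \eqref{pr.3} we then have $d(z)=\det(1-Dg(z))$.
Since $\|Dg(z^\sharp)\|\le\delta M^3/4\le1/2$,
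\begin{align*}
\Big|\frac{d(z)}{d(z^\sharp)}\Big|
&=\Big|\det\Big(1-(1-Dg(z^\sharp))^{-1}D\,(g(z)-g(z^\sharp))\Big)\Big|\\
&\le\big(1+8\delta\|g(z)-g(z^\sharp)\|\big)^2 .
\end{align*}
By \eqref{pr.6}, each of the at most four entries of $g(z)-g(z^\sharp)$ is
bounded by $C|w|^{-2}(1+|u_{x,y}(z)|)$, for some $x,y$ in the unit ball
that do not depend on $z$. The function $s\mapsto\log(1+s)$ is
subadditive on $[0,\infty[$, and $\int_\Sigma|w|^{-2}\le C$. This proves
\eqref{pr.7}.

\medskip\noindent\emph{Step 4: use of maximality.}
Let $\|x\|,\|y\|\le1$, $0<t\le\delta$ and $|\zeta|=t$. We claim that
\begin{equation}\label{pr.8}
F\big(B+\zeta R_k(x\otimes y)R_k\big)-F(B)\le C(1+\Lambda)\,t/\delta .
\end{equation}
Let $X'=X_k+\zeta\,x\otimes y$ and $s_1=\|X'\|\le\delta+t$. If
$s_1\le\delta$, the left side of \eqref{pr.8} is $\le0$ by maximality.
Suppose that $s_1>\delta$. The second singular value of $X'$ is at most
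$\|X_k\|\le\delta$. So the singular value decomposition gives
$$X'=X''+s_1\,e\otimes f,\qquad X''f=0,\quad X''^*e=0,\quad
\|X''\|\le\delta,$$
with unit vectors $e,f$. In particular
$\|X''+\tau e\otimes f\|=\max(\|X''\|,|\tau|)$.

For $|\tau|\le3\delta$, put
$$Y_\tau=X''+\tau\,e\otimes f-X_k
=\zeta\,x\otimes y+(\tau-s_1)\,e\otimes f$$
and $\psi(\tau)=F(B+R_kY_\tau R_k)-F(B)$. The function $\psi$ is continuous
and subharmonic. By maximality $\psi\le0$ on $|\tau|=\delta$. By
\eqref{pr.7}, $\psi\le C(1+\Lambda)$ on $|\tau|=3\delta$. The maximum
principle in the annulus gives
$$\psi(s_1)\le C(1+\Lambda)\frac{\log(s_1/\delta)}{\log3}
\le C(1+\Lambda)\frac t\delta,$$
which is \eqref{pr.8}.

For the perturbation in \eqref{pr.8} we have $d(z)=1-\zeta\gamma(z)$, where
$\gamma(z)=\langle G(z)x,y\rangle$. We average \eqref{pr.8} over
$|\zeta|=t$, using \eqref{pr.3} and Jensen's formula. Since
$t|\gamma(z^\sharp)|<1$, the denominator contributes nothing, and
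$$\int_\Sigma\log^+(t|\gamma(z)|)\le C(1+\Lambda)\,t/\delta .$$
Taking $t=3\delta/s$ with $s\ge3$, we obtain
\begin{equation}\label{pr.9}
\big|\{z\in\Sigma;\ \delta|\gamma(z)|\ge s\}\big|\le C(1+\Lambda)/s .
\end{equation}

\medskip\noindent\emph{Step 5: the bound on $\Lambda$.}
On $\Sigma_k=\{z\in\Sigma;\ |\Im z-k|\le2\}$ we have $|w|\le C$, and
\eqref{pr.5} gives
$$u_{x,y}(z)=w^2\langle G(z)V^{-1}x,(U^*)^{-1}y\rangle+{\cal O}(1),
\qquad\|x\|,\|y\|\le1 .$$
So \eqref{pr.9} implies
$$\big|\{z\in\Sigma_k;\ \delta|u_{x,y}(z)|\ge s\}\big|\le C(1+\Lambda)/s$$
for $s\ge C$. This extends to all $s>0$ because $|\Sigma_k|\le C$.
Integrating the distribution function, we get for every $k$ and every
measurable $\Omega\subset\Sigma_k$,
\begin{equation}\label{pr.10}
\int_\Omega(\delta|u_{x,y}|)^{3/4}\le C(1+\Lambda)^{3/4}|\Omega|^{1/4}.
\end{equation}
Now insert $\log(1+s)\le\frac43s^{3/4}$ in \eqref{pr.4} and cover $\Sigma$
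by the sets $\Sigma_j$. This yields
$$\Lambda\le C\sup_k\sum_{j\in\Z}
\frac{(1+\Lambda)^{3/4}}{(1+|j-k|)^{3/2}}\le C(1+\Lambda)^{3/4}.$$
Since $\Lambda$ is finite, $\Lambda\le C$.

\medskip\noindent\emph{Step 6: blocks.}
Let $B'$ be a block acting in $L$, and let $z,\eta$ be as in the statement.
If $\Re z\ge b-1$, then \eqref{pr.2} follows from \eqref{pr.1}. Otherwise
the open disc $\Omega$ of center $z$ and radius $\eta$ lies in some
$\Sigma_k$. For unit vectors $x,y\in L$, the function $u_{x,y}$ agrees off
$\sigma(B)$ with $\langle R_{B'}(\cdot)x,y\rangle$, which is holomorphic in
$\Omega$. By the sub-mean value inequality and \eqref{pr.10},
$$\big(\delta|\langle R_{B'}(z)x,y\rangle|\big)^{3/4}
\le C|\Omega|^{-3/4}.$$
This is \eqref{pr.2}.
\end{proof}

\subsection{Opening the gaps in finite dimension}

Let $\Gamma=i\R\cup\{\Re z\ge0,\ \Im z\in2\Z\}$.

\begin{prop}\label{gaps}~\\
Let $\dim\HH<\infty$.\\
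(i) There is $T$ with $\|T-A\|\le\eps$ and $\|R_T(z)\|\le C\eps^{-6}$ on
$i\R$.\\
(ii) There is $T$ with $\|T-A\|\le\eps$ and $\|R_T(z)\|\le C\eps^{-11}$ on
$\Gamma$.
\end{prop}

\begin{proof}
Let $B$ be given by Proposition \ref{key} with $\eps/2$ in place of $\eps$.
Put $\eta=c\eps$, with $c\le1/4$ small.

(i) Let $L$ be the spectral subspace of $B$ for $\Re\lambda\ge0$. Let $B_+$
and $B_-$ be the blocks of $B$ on $L$ and $L^\perp$. Add $\eta$ on $L$ and
$-\eta$ on $L^\perp$. The resulting matrix $T$ is triangular with diagonal
blocks $B_\pm\pm\eta$. For $z\in i\R$, \eqref{pr.2} gives
$\|R_{B_\pm}(z\mp\eta)\|\le C\eps^{-3}$. Apply Lemma \ref{tri}.

(ii) Take a Schur form of $B$ in which the eigenvalues with
$\Re\lambda\ge0$ come first, ordered by increasing imaginary part. It gives
an orthogonal decomposition $\HH=\bigoplus_jL_j\oplus L_-$ in which $B$ is
triangular. The block $B_j$ on $L_j$ has its spectrum in
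$$\{\Re\lambda\ge0,\ j\le\Im\lambda<j+1\},$$
and the block $B_-$ on $L_-$ has its spectrum in $\Re\lambda<0$. Let
$T=B+D$, where $D$ is the scalar $d_j=\eta(1+(-1)^ji)$ on $L_j$ and the
scalar $-\eta$ on $L_-$. Then $\|D\|\le2\eta\le\eps/2$.

Let $z\in\Gamma$. By \eqref{pr.1} we may assume $\Re z\le b$. Choose an
integer $m$ with $|\Im z-m|\le1/2$, and group the spaces as
$$\bigoplus_{j\le m-2}L_j,\qquad L_{m-1},\qquad L_m,\qquad
\bigoplus_{j\ge m+1}L_j,\qquad L_- .$$
The first and fourth blocks of $B$ have their spectra at distance at least
$1/2$ from $z$. Their resolvents at $z$ are therefore at most $C/\eps$. For
small $c$, a Neumann series gives the same bound for the corresponding
blocks of $T$.

For $j=m-1$ and $j=m$, we have $\dist(z-d_j,\sigma(B_j))\ge\eta$. If
$z\in i\R$, this holds because $\Re(z-d_j)=-\eta$. Otherwise $\Im z=m$ is
even, and it holds because $\Im(z-d_m)=m-\eta$ and $\Im(z-d_{m-1})=m+\eta$.
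Also $\dist(z+\eta,\sigma(B_-))\ge\eta$. So the three remaining blocks of
$T$ have resolvents at most $C\eps^{-3}$. Lemma \ref{tri} gives
$\|R_T(z)\|\le C\eps^{-2}\eps^{-9}$.
\end{proof}

\subsection{Passage to infinite dimension and proof of Theorem \ref{main1}}

\begin{lemma}\label{limit}
Let $A_n,A$ be closed operators with $R_{A_n}(z_*)\to R_A(z_*)$ in norm,
the limit being compact. Let $E_n\to E$ in the weak operator topology, with
$\sup_n\|E_n\|\,\|R_A(z_*)\|<1$. Then $z\notin\sigma(A+E)$ if and only if
$R_{A_n+E_n}(z)$ exists and is bounded uniformly for large $n$. In that
case $R_{A_n+E_n}(z)\to R_{A+E}(z)$ in norm.
\end{lemma}

\begin{proof}
Let $R=R_A(z_*)$. For each $j$, $R(E_nR)^j\to R(ER)^j$ in norm. This is
clear when $R$ has finite rank, since only finitely many matrix elements of
$E_n$ are then involved, and it follows in general by approximation. The
Neumann series now gives $R_{A_n+E_n}(z_*)\to R_{A+E}(z_*)$ in norm.

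For a closed operator $T$ with $z_*\notin\sigma(T)$, the operator
$1-(z_*-z)R_T(z_*)$ is invertible if and only if $z\notin\sigma(T)$, and
its inverse is then $1+(z_*-z)R_T(z)$. A norm limit of operators with
uniformly bounded inverses is invertible, and inversion is continuous on
the open set of invertible operators. This gives the remaining assertions.
\end{proof}

\begin{prop}\label{gapsinf}
Proposition \ref{gaps} holds for every generator $A$ with compact resolvent
and the property $P(M,\beta)$.
\end{prop}

\begin{proof}
The Yosida approximations $A^{(n)}=n^2R_A(n)-n$, $n>\beta$, have the
property $P(M,n\beta/(n-\beta))$. At $z_*=b$ and for large $n$,
$$R_{A^{(n)}}(z_*)=\frac1{n+z_*}+\Big(\frac n{n+z_*}\Big)^2
R_A\Big(\frac{nz_*}{n+z_*}\Big),$$
which tends to $R_A(z_*)$ in norm. Since $R_A(n)$ is compact, there is an
orthogonal projection $P_n$ of finite rank such that
$$A_n=n^2P_nR_A(n)P_n-n$$
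satisfies $\|A_n-A^{(n)}\|\le1/n$. For large $n$, $A_n$ has the property
$P(M,\beta+1)$, and $R_{A_n}(z_*)\to R_A(z_*)$ in norm.

The operator $A_n$ is the orthogonal sum of a matrix on $\ran P_n$ and of
the scalar $-n$. Apply Proposition \ref{gaps} to this matrix, with
$\beta+1$ in place of $\beta$. We get $E_n$ with $\|E_n\|\le\eps$ such that
$A_n+E_n$ satisfies the bound in (i), or the one in (ii), uniformly in $n$.
The space $\HH$ is separable, because $R_A(z_*)$ is compact with dense
range. So a subsequence of $E_n$ converges weakly to some $E$ with
$\|E\|\le\eps$. We have $\eps\|R_A(z_*)\|\le1/3$, and Lemma \ref{limit}
transfers the bound to $A+E$.
\end{proof}

Part (i) is \eqref{int.3}. Together with Theorem \ref{known}(a), it proves
Theorem \ref{main1}.\hfill$\Box$

\subsection{Proof of Theorem \ref{main2}}

\emph{Consequences of a bound on $\Gamma$.}
Let $B$ be admissible, with $\|R_B(z)\|\le K_0$ on $\Gamma$ and $K_0\ge M$.
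By \eqref{pr.1} the same bound holds on the boundary of each rectangle
$$\Omega_m=\{0<\Re z<b,\ 2m<\Im z<2m+2\}.$$
The Riesz projection $\Pi_m$ of $\Omega_m$ has finite rank. For $j=0,1,2$,
the bounded operators
$$Z_{m,j}=(z_{2m}-B)^j\Pi_m
=\frac1{2\pi i}\int_{\partial\Omega_m}(z_{2m}-z)^jR_B(z)\,dz$$
have norm at most $CK_0$. With $Q_m=R_B(z_{2m})$ we have
$\Pi_m=Q_mZ_{m,2}Q_m$, so Lemma \ref{square} gives
\begin{equation}\label{pr.11}
\Big\|\sum_ma_m\Pi_m\Big\|\le CK_0\sup_m|a_m| .
\end{equation}
More generally, if $Y_m=\Pi_mY_m\Pi_m$, then
$Y_m=Q_mZ_{m,1}Y_mZ_{m,1}Q_m$, and hence
\begin{equation}\label{pr.12}
\Big\|\sum_mY_m\Big\|\le CK_0^2\sup_m\|Y_m\| .
\end{equation}

The projection $\Pi=\sum\Pi_m$ commutes with $S_B(t)$, and
$\ker\Pi=\bigcap\ker\Pi_m$. The restriction of $B$ to $\ker\Pi$ has no
spectrum in any $\overline{\Omega}_m$. By the maximum principle and
\eqref{pr.1}, its resolvent is bounded by $K_0$ in all of $\Re z\ge0$.
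Theorem \ref{known}(b) bounds the restricted semigroup by $CK_0$. With
\eqref{pr.11} we get
\begin{equation}\label{pr.13}
\|S_B(t)(1-\Pi)\|\le CK_0^2 .
\end{equation}
Thus all of (a) holds for any admissible $B$ whose resolvent is
${\cal O}(\eps^{-11})$ on $\Gamma$.

\medskip
To obtain (b), we diagonalize inside each rectangle. This involves only
matrices of bounded norm. The approximation by a nilpotent in the next
proof is a standard device of operator approximation theory, cf.\
\cite{He}.

\begin{lemma}\label{bounded}
For $0<\kappa\le1/4$ there is a number $L(\kappa)$ with the following
property. For every matrix $T$ with $\|T\|\le1/4$, there is a
diagonalizable $T'$ with $\|T'-T\|\le4\kappa$ and
$\|f(T')\|\le L(\kappa)\max_{\sigma(T')}|f|$ for all functions $f$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{key} to $T$, with $M=\beta=1$ and $\eps=\kappa$. We
get $B$ with $\|B\|\le1/2$. Partition the plane into the squares of a grid
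of mesh $h\le1/8$. Take a Schur form of $B$ with one diagonal block $B_j$
for each square that meets $\sigma(B)$. Let $c_j$ be the center of that
square and $N_j=B_j-c_j$. The circle $|z-c_j|=2h$ lies in $\Re z\ge-1$, at
distance at least $h$ from $\sigma(B_j)$. Cauchy's formula and \eqref{pr.2}
give
$$\|N_j^2\|\le(2h)^3\frac C{\kappa h^2}\le\kappa^2$$
if we choose $h=c\kappa^3$.

Let $P$ be the spectral projection of $|N_j|=(N_j^*N_j)^{1/2}$ for
$[0,\kappa]$. Then $\|N_jP\|\le\kappa$ and
$$\|(1-P)N_j\|\le\kappa^{-1}\big\|\,|N_j|\,N_j\big\|
=\kappa^{-1}\|N_j^2\|\le\kappa .$$
So $\|N_j-PN_j(1-P)\|\le2\kappa$. Replace each $B_j$ by
$$c_jP+(c_j+h/2)(1-P)+PN_j(1-P).$$
The change is block diagonal, so the new matrix $T'$ satisfies
$\|T'-T\|\le4\kappa$. It is triangular with $q\le Ch^{-2}$ scalar diagonal
blocks, whose values $\mu_1,\dots,\mu_q$ are at least $h/2$ apart. Hence
$\prod_i(T'-\mu_i)=0$, and $T'$ is diagonalizable. Lagrange interpolation
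gives $\|f(T')\|\le q(C/h)^q\max_i|f(\mu_i)|$.
\end{proof}

\emph{End of the proof.}
By Proposition \ref{gapsinf}, there is $B_1$ with $\|B_1-A\|\le\eps/2$ whose
resolvent is bounded on $\Gamma$ by $K_0=C\eps^{-11}\ge M$. Let $\Pi_m$ be
its projections, as above. The matrices $T_m=(B_1-2im)|_{\ran\Pi_m}$ have
norm at most $CK_0$. After scaling, Lemma \ref{bounded} gives
diagonalizable $T'_m$ with
$$\|T'_m-T_m\|\le C\kappa K_0,\qquad
\|f(T_m')\|\le L(\kappa)\max_{\sigma(T'_m)}|f| .$$
By \eqref{pr.12}, the operator $E'=\sum_m(T'_m-T_m)\Pi_m$ has norm at most
$C\kappa K_0^4$. Choose $\kappa$, depending only on $\eps,M,\beta$, so that
$$\|E'\|\le\min\big(\eps/2,\ 1/(2K_0)\big).$$

Put $B=B_1+E'$. For $0\le s\le1$, the operator $B_1+sE'$ is admissible, and
its resolvent is bounded by $2K_0$ on $\Gamma$. In particular (a) holds for
$B$. Moreover $B_1+sE'$ commutes with each $\Pi_m$, and no eigenvalue
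crosses $\partial\Omega_m$ as $s$ varies. So $\Pi_m$ is also the Riesz
projection of $B$ for $\Omega_m$, and $B=T'_m+2im$ on its range.

It follows that the eigenvalues of $B$ with $\Re\lambda>0$ are semisimple,
and
$$\Big\|\sum_{\lambda\in\Omega_m}a_\lambda\pi_\lambda\Big\|
\le CK_0L(\kappa)\sup_\lambda|a_\lambda| .$$
Now \eqref{pr.12} gives \eqref{int.5} with $K=CK_0^3L(\kappa)$. The last
inequality in the proof of Lemma \ref{square} bounds all finite subsums
over distant rectangles, which gives unconditional convergence. Finally
$S_B(t)\Pi=\sum e^{t\lambda}\pi_\lambda$, and \eqref{int.6} follows from
\eqref{pr.13}.\hfill$\Box$

\appendix
\section{Iteration to all orders: proof of Theorem \ref{main3}}

To obtain completeness we must be able to create eigenvectors. We denote by
$P_F$ the orthogonal projection onto $F$. If $F\subset{\cal D}(A)$ has
finite dimension, then $F$ is invariant under $A-(1-P_F)AP_F$.

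\begin{lemma}\label{create}
Let $A$ be a generator with compact resolvent, let $x\in\HH$ and
$\delta>0$. There is a finite-dimensional $F\subset{\cal D}(A)$ with
$$\|(1-P_F)AP_F\|\le\delta,\qquad\|x-P_Fx\|\le\delta .$$
\end{lemma}

\begin{proof}
By scaling $x$ and decreasing $\delta$, we may assume $\|x\|\le1$. Call a
finite-dimensional $F\subset{\cal D}(A)$ \emph{good} if
$$\|(1-P_F)AP_F\|_{\rm HS}\le\delta\|P_Fx\|,$$
with the Hilbert--Schmidt norm on the left. Start from $F_0=\{0\}$. Given
$F_n$, write $P_n=P_{F_n}$ and let $g_n$ be the supremum of
$\|P_Fx\|^2-\|P_nx\|^2$ over all good $F\supset F_n$. Choose a good
$F_{n+1}\supset F_n$ that achieves at least $g_n/2$. Then $g_n\to0$, and
$x_n=(1-P_n)x$ converges to some $x'$. It suffices to show that $x'=0$.

Suppose that $x'\ne0$. Along a subsequence, $E_n=-(1-P_n)AP_n$ converges
weakly to some $E$. Put $B_n=A+E_n$ and $B=A+E$. There is
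$z\notin\sigma(B)$ with $\|R_B(z)^*x'\|>1/\delta$. Otherwise, as $\sigma(B)$
is discrete, each function $\langle R_B(z)v,x'\rangle$ would extend to a
bounded entire function. It tends to $0$ as $z\to+\infty$, so it would
vanish identically, and this would force $x'=0$.

By Lemma \ref{limit}, with $z_*$ large, $R_{B_n}(z)\to R_B(z)$ in norm
along the subsequence. So for large $n$, the vector $y_n=R_{B_n}(z)^*x_n$
has norm greater than $1/\delta$. It is orthogonal to $F_n$, because $F_n$
is invariant under $B_n$. The vectors
$$v_n=(1-P_n)R_{B_n}(z)\,y_n/\|y_n\|\in{\cal D}(A)\cap F_n^\perp$$
form a bounded sequence and satisfy
$$\langle v_n,x\rangle=\|y_n\|,\qquad(1-P_n)(z-A)v_n=y_n/\|y_n\| .$$
Let $e=v_n/\|v_n\|$ and $F=F_n\oplus\C e$. Then
$$\|(1-P_F)Ae\|\le\|v_n\|^{-1}\le\delta|\langle e,x\rangle| ,$$
so $F$ is good. Hence $g_n\ge|\langle e,x\rangle|^2\ge(\delta\|v_n\|)^{-2}$,
which contradicts $g_n\to0$.
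\end{proof}

Let $(x_n)_{n\ge1}$ run through a countable dense subset of $\HH$, taking
each value infinitely often. We construct operators
$B_n=A+E_1+\dots+E_n$, numbers $\omega_n\le-n$ and $K_n\ge1$, and
decompositions
$$\HH=L_1\oplus\dots\oplus L_n\oplus\HH_n,\qquad
\HH_{n-1}=L_n\oplus\HH_n,\qquad\HH_0=\HH,$$
into closed, not necessarily orthogonal, subspaces invariant under
$S_{B_n}$. They will have the following properties.
\begin{enumerate}
\item The eigenvalues of $B_n|_{L_n}$ are semisimple, and their Riesz
projections sum to the identity of $L_n$ and satisfy an estimate of the
form \eqref{int.5}.
\item $\|S_{B_n}(t)|_{\HH_n}\|\le K_ne^{\omega_nt}$.
\item $\dist(x_n,L_1+\dots+L_n)\le1/n$.
\item $E_n$ vanishes on $L_1+\dots+L_{n-1}$, takes its values in
$\HH_{n-1}$, and
$$\|E_n\|\le2^{-n}\min(\eps,1/K_1,\dots,1/K_{n-1}).$$
\end{enumerate}

Suppose that $B_{n-1}$ has been constructed, with $B_0=A$. Let $x$ be the
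component of $x_n$ in $\HH_{n-1}$. By Lemma \ref{create}, an arbitrarily
small perturbation $A'$ of $B_{n-1}|_{\HH_{n-1}}$ has a finite-dimensional
invariant subspace $F$ with $\dist(x,F)\le1/(2n)$. Choose a contour in the
resolvent set of $A'$ that encloses $\sigma(A'|_F)$, and choose
$\omega_n\le-n$ to the left of it.

Apply Theorem \ref{main2} to $A'$, with the rate $\omega_n$ and a second
arbitrarily small perturbation. Put $L_n=\ran\Pi$ and $\HH_n=\ker\Pi$. Then
1 and 2 hold. The Riesz projection of the contour is the identity on $F$
before the second perturbation. It changes arbitrarily little, and
afterwards its range lies in $L_n$. This gives 3. Let $E_n$ be the sum of
the two perturbations, extended by $0$ on $L_1+\dots+L_{n-1}$. If both are
small enough, 4 holds.

Set $B=A+\sum_nE_n$, so that $\|B-A\|\le\eps$. The spaces $L_n$ and $\HH_n$
are invariant under $S_B$, and $B=B_n$ on $L_n$. By 1 and 3, the
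eigenvectors of $B$ span a dense subspace. By 4, $\|B-B_n\|\le1/K_n$, so 2
and \eqref{int.2} give
$$\|S_B(t)|_{\HH_n}\|\le K_ne^{(\omega_n+1)t}.$$

Given $\omega$, choose $n$ with $\omega_n+1<\omega$. The restriction of $B$
to $\HH_n$ has no spectrum in $\Re z>\omega$. So for $\Re\lambda>\omega$,
the projection $\pi_\lambda$ is the sum of the corresponding projections in
$L_1,\dots,L_n$. By 1, these eigenvalues are semisimple and \eqref{int.5}
holds with some $K_\omega$. Again by 1, the modes in $L_1,\dots,L_n$ with
$\Re\lambda\le\omega$ contribute ${\cal O}(e^{\omega t})$ to $S_B(t)$. The
same is true of $\HH_n$, and the theorem follows.\hfill$\Box$

\end{document}
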